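# Universal art galleries: few guards, algebraic isomorphism, and the Point-Vertex problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stade and Tucker-Foltz proved that every nonempty compact semi-algebraic set $S$ is homeomorphic to the space of optimal guard sets of a simple polygon. We strengthen this theorem in three ways. First, $O(d\log d)$ guards suffice, where $d=\dim S$, however complicated $S$ is. This is optimal up to the logarithm. Second, homeomorphism can be replaced by algebraic isomorphism. Third, the theorem remains true when only the vertices of the polygon must be seen, which answers a question of Bertschinger et al. We also reduce the number of vertices needed for a surface of genus $g$ from $O(g)$ to $O(\log g)$.

## 1. Introduction

All polygons are closed and simple. Two points of a polygon $P$ *see* each other if the segment between them lies in $P$. Let $\gamma(P)$ be the least number of points (*guards*) that together see $P$. Let $V(P)$ be the space of such sets of size $\gamma(P)$, with the Hausdorff metric.

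Define $V_\partial(P)$ and $V_{\rm vert}(P)$ in the same way when only the boundary, or only the vertices, must be seen. These are the Point-Boundary and Point-Vertex problems. In all three problems guards may stand anywhere in $P$.

### Previous results

Let $S$ be a nonempty compact semi-algebraic set.

- Abrahamsen, Adamaszek and Miltzow [1] proved that the art gallery problem is $\exists\mathbb R$-complete. Their construction gives a continuous surjection $V(P)\to S$ (see [9]). Stade [8] extended $\exists\mathbb R$-completeness to the Point-Boundary problem.
- Bertschinger, El Maalouly, Miltzow, Schnider and Weber [4] realized $S$ up to homotopy equivalence, both as $V(P)$ and as $V_{\rm vert}(P)$. They state homeomorphism universality for $V_{\rm vert}$ as an open problem.
- Stade and Tucker-Foltz [9] realized $S$ as $V(P)$ up to homeomorphism. Their number of guards grows with the size of a triangulation of $S$. For closed surfaces of genus $g$ they use $O(g)$ guards and vertices.

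To my knowledge, [9] is the strongest universality theorem known for guard sets. Universality up to rational equivalence has been studied for the equation systems ETR-INV [2] and for nested polytopes [6].

### New results

**Theorem 1 (few guards).** There is an absolute constant $C$ with the following property. Every nonempty compact semi-algebraic set $S$ of dimension $d$ is homeomorphic to $V(P)$ for a polygon $P$ with rational vertices and
$$\gamma(P)\le C(d+1)\log(d+2).$$
For every $d$, some $S$ of dimension $d$ requires $\gamma(P)\ge d$.

In particular, a bounded number of guards suffices for all finite graphs, all closed surfaces and all closed 3-manifolds.

**Theorem 2 (algebraic isomorphism).** For every nonempty compact semi-algebraic set $S\subset\mathbb R^n$ there is a polygon $P$ as follows. The $k=\gamma(P)$ guards of each optimal set have distinct abscissas, so listing them from left to right identifies $V(P)$ with a subset of $\mathbb R^{2k}$. There are an open ball $B\supset S$, a map $\Phi:B\to\mathbb R^{2k}$ given by rational functions without poles in $B$, and an affine map $\pi:\mathbb R^{2k}\to\mathbb R^n$ such that
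$$\Phi(S)=V(P),\qquad \pi\circ\Phi=\mathrm{id}_B .$$
If $S$ is defined by conjunctions and disjunctions of weak polynomial inequalities over $\mathbb Q$, then $P$, $\Phi$ and $\pi$ are defined over $\mathbb Q$.

Thus singularities and smooth structures are preserved. By the Nash–Tognoli theorem [5, §14.1], every closed smooth manifold is diffeomorphic to a nonsingular real algebraic set. Hence every such manifold, including every exotic sphere, occurs as a smooth submanifold $V(P)\subset\mathbb R^{2k}$.

The polygons in Theorems 1 and 2 also satisfy $V_\partial(P)=V(P)$.

**Theorem 3 (Point-Vertex universality).** For every nonempty compact semi-algebraic set $S$ there is a polygon $P$ with rational vertices such that $V_{\rm vert}(P)=V_\partial(P)=V(P)$ and this space is homeomorphic to $S$.

**Theorem 4 (surfaces).** Every closed surface of genus $g\ge2$, orientable or not, is homeomorphic to $V(P)$ for a polygon with $O(\log g)$ vertices.

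The four theorems use different polygons. Section 9 shows that Theorems 1 and 3 cannot be combined. No bound on the bit size of the coordinates is claimed.

### Tools and credit

We use the following published results.

- **Triangulation** [5, §9.2]. A compact semi-algebraic set of dimension $d$ is homeomorphic to a finite simplicial complex of dimension $d$.
- **Finiteness** [5, §2.7]. A closed semi-algebraic set is a finite union of sets $\{f_1\ge0,\dots,f_r\ge0\}$ with polynomial $f_i$.
- **Sorting networks** [3]. A fixed network of $O(n\log n)$ comparators sorts any $n$ real numbers.
- **Non-embeddability** [7]. For $d\ge 1$, the product of $d$ tripods $K_{1,3}$ does not embed in $\mathbb R^{2d-1}$.

Guard segments, clause pockets and nooks come from [1, 4, 9]. Adding two numbers with a guard that moves in two dimensions is an idea from [8]. Scaling all variables down, and obtaining products from fractional linear functions, follow [1, 2].

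The main new ingredients are:

- a local realization lemma, in which additional constraints cost no additional guards;
- a gadget that confines two variables to an arbitrarily large finite set of rays using $O(1)$ guards;
- a description of any $d$-dimensional complex with $O(d)$ such constraints.

## 2. From tests to polygons

The *room* is a square $R=[0,M]^2$, and its sides are the *walls*. A *site* is a point of $\partial R$ other than a corner. At a site we use a *frame*: Cartesian coordinates in which its wall lies on the $x$-axis and $R$ lies in $y\ge0$. Either direction of the $x$-axis is allowed. We write the site as $(t,0)$, or simply $t$.

For a point $g=(x,y)$ in the interior of $R$, put
$$g(\tau)=\frac{x-\tau}{y}.$$
This is a strictly decreasing affine function of $\tau$. It records the direction of $g$ as seen from $(\tau,0)$.

Fix distinct *base points* $c_1,\dots,c_k$ in the interior of $R$. For a configuration $(g_1,\dots,g_k)$ of interior points, define the affine functions
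$$\delta_i(\tau)=g_i(\tau)-c_i(\tau).$$
An ordered pair $(i,j)$ is *adjacent at $t$* if $c_i(t)<c_j(t)$ and no other $c_m(t)$ lies in $[c_i(t),c_j(t)]$.

We use three kinds of *tests* at a site $t$. A small parameter $\rho>0$ is common to all tests.

- **Line test.** Let $J=\{i:c_i(t)=v\}$ be nonempty, so that $J$ indexes all base points on some line through the site. The test has an *offset* $a$ and requires $\delta_i(t)\ge a$ for some $i\in J$. By reversing the frame, we may use $\le$ instead.
- **Pair test.** For $(i,j)$ adjacent at $t$, it requires $\delta_i(t)\ge0$ or $\delta_j(t+\rho)\le0$.
- **Nook test.** For $(i,j)$ adjacent at $t$ and a *gain* $\kappa>0$, it requires $\delta_j(t+\rho)\le\kappa\,\delta_i(t)$.

**Lemma 5.** Fix the base points and $T$ tests at distinct sites, leaving $\rho$, the gains and the offsets unspecified. For every sufficiently small $\rho$ and every choice of gains, there are arbitrarily small disjoint neighbourhoods $N_i$ of the $c_i$ and a number $a_0>0$ with the following property.

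For every choice of offsets in $[-a_0,a_0]$ there is a polygon $P$ with at most $4+4T+9k$ vertices such that, for $G\subset P$ with $|G|\le k$, the following are equivalent:

- (a) $G$ sees $P$.
- (b) $G$ sees $\partial P$.
- (c) $G=\{g_1,\dots,g_k\}$ with $g_i\in N_i$, and all tests pass.

If there are no nook tests, these are also equivalent to:

- (d) $G$ sees all vertices of $P$.

If all the data are rational, $P$ can be taken rational.

**Proof.** A *pocket* is a convex polygon $Q$ that meets $R$ exactly in one edge of $Q$, its *mouth*, lying in the relative interior of a wall. We take $P$ to be the union of $R$ and pairwise disjoint pockets. This is a simple polygon.

A segment in $P$ can leave a pocket only through its mouth. Since $R$ and $Q$ are convex, two facts follow.

1. Everything seen from $p\in Q\setminus R$ lies in the cone with apex $p$ spanned by the mouth, and $p$ sees every point of $R$ in that cone.
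2. The part of $Q$ seen from an interior point $g$ of $R$ is the intersection of $Q$ with the cone from $g$ over the mouth. It is convex and contains the mouth. In particular, if $g$ sees the apex of a triangular pocket, it sees the whole pocket.

For the mouth with endpoints $e=(t,0)$ and $e'=(t+\rho,0)$, and for $\alpha<\beta$, put
$$p(\alpha,\beta)=\Big(t-\frac{\rho\alpha}{\beta-\alpha},\ -\frac{\rho}{\beta-\alpha}\Big).$$
This is the intersection of the lines $x=t+\alpha y$ and $x=t+\rho+\beta y$. If it lies in the pocket, then for $g$ in the interior of $R$,
$$g\text{ sees }p(\alpha,\beta)\iff g(t)\ge\alpha\ \text{ and }\ g(t+\rho)\le\beta. \tag{1}$$

*Step 1: reserving space.* Choose three distinct directions, and let $\Lambda_{i,r}$ be the line through $c_i$ in direction $r\in\{1,2,3\}$. We require that:

- the $3k$ lines are distinct;
- $\Lambda_{i,1},\Lambda_{j,2},\Lambda_{m,3}$ are concurrent only if $i=j=m$;
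- the lines meet $\partial R$ in distinct points, none of which is a corner or a test site.

If the directions are chosen one after another, each choice has only finitely many forbidden values.

On each line choose one of its two points on $\partial R$, and call it an *anchor site*. Surround all test and anchor sites by pairwise disjoint closed discs, each meeting only one wall. Each pocket will lie inside the disc of its site. Let $\Omega$ be the compact union of $R$ and these discs.

*Step 2: line tests.* Fix $\beta>v$ such that no $c_m(t)$ lies in $(v,\beta]$. Take $\rho$ so small that $c_m(t+\rho)>\beta$ whenever $c_m(t)>v$. Attach the triangle with mouth $ee'$ and apex $p(v+a,\beta)$. For $|a|\le(\beta-v)/2$, it shrinks uniformly to the site as $\rho\to0$.

Suppose $a$ is small and every $g_m$ is close to $c_m$. A guard with $c_m(t)<v$ fails the first inequality in (1). A guard with $c_m(t)>v$ fails the second. The guards indexed by $J$ satisfy the second. Thus the apex is seen exactly when the test passes, and in that case the whole pocket is seen.

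*Step 3: pair and nook tests.* Put $\alpha=c_i(t)$ and $\beta=c_j(t+\rho)$. For small $\rho$, adjacency gives
$$c_i(t+\rho)<\alpha<\beta<c_j(t),$$
and every other index $m$ satisfies $c_m(t)<\alpha$ or $c_m(t+\rho)>\beta$. Also, $p(\alpha,\beta)$ tends to the site as $\rho\to0$. Now fix $\rho$ small enough for all tests.

These inequalities are strict. Hence the following holds for $(\alpha',\beta')$ close to $(\alpha,\beta)$ and guards close to their base points. A pocket point $p(\alpha',\beta')$ is seen by $g_i$ exactly when $g_i(t)\ge\alpha'$, by $g_j$ exactly when $g_j(t+\rho)\le\beta'$, and by no other guard.

For a pair test, attach the triangle with apex $p(\alpha,\beta)$. Its apex is seen exactly when the test passes, and then the whole pocket is seen.

For a nook test, choose a small $s_0>0$ and put
$$p_s=p(\alpha+s,\beta+\kappa s),\qquad |s|\le s_0 .$$
The map $p(\cdot,\cdot)$ is projective, so $p_s$ traverses a segment. The points $e'$ and $p_{-s_0}$ lie strictly to the right of the line $ep_{s_0}$. The points $e$ and $p_{s_0}$ lie strictly to the left of the line $e'p_{-s_0}$. Therefore $e,p_{s_0},p_{-s_0},e'$ are, in this order, the vertices of a convex quadrilateral. Attach it as the pocket.

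Keep the guards so close to their base points that $|\delta_i(t)|<s_0$ and $|\delta_j(t+\rho)|<\kappa s_0$. Then $g_i$ sees $p_s$ exactly when $s\le\delta_i(t)$, and $g_j$ sees $p_s$ exactly when $\kappa s\ge\delta_j(t+\rho)$. So the edge $p_{s_0}p_{-s_0}$ is entirely seen exactly when the test passes.

In that case both guards see some common point $p_s$. By fact 2, $g_i$ sees the triangles $p_see'$ and $p_se'p_{-s_0}$, and $g_j$ sees the triangle $p_sp_{s_0}e$. These three triangles cover the pocket.

*Step 4: confining the guards.* Choose $a_0$ and an arbitrarily small $\eta>0$ so that Steps 2 and 3 apply whenever $|a|\le a_0$ and all $|g_i-c_i|<\eta$. We may assume that the $\eta$-discs about the base points are disjoint and lie in the interior of $R$.

At the anchor site $t$ of $\Lambda_{i,r}$, put $v=c_i(t)$. Attach the triangle with mouth $[t,t+\sigma^2]$ and apex $p(v-\sigma,v+\sigma)$, computed with $\sigma^2$ in place of $\rho$. Its depth is $\sigma/2$, so it lies in its disc for small $\sigma>0$.

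Let $C_{i,r}$ be the intersection of $\Omega$ with the cone from this apex over the mouth. It is a neighbourhood of $c_i$, and it lies within distance $O(\sigma)$ of $\Lambda_{i,r}$. By compactness, for small $\sigma$:

- for each $r$, the sets $C_{1,r},\dots,C_{k,r}$ are disjoint;
- $C_{i,1}\cap C_{j,2}\cap C_{m,3}$ is empty unless $i=j=m$;
- $N_i:=C_{i,1}\cap C_{i,2}\cap C_{i,3}$ lies within distance $\eta$ of $c_i$.

Suppose $|G|\le k$ and $G$ sees all anchor apexes. For each $r$, each of the $k$ disjoint sets $C_{i,r}$ contains a guard. So each contains exactly one, and there are no other guards. Every guard therefore lies in a triple intersection, and $G$ consists of one point in each $N_i$.

Steps 2 and 3 now show that (b) implies (c), and that (d) implies (c) if there are no nook tests. Conversely, under (c) the guards see the convex room, the anchor pockets and the test pockets, so (a) holds. Clearly (a) implies (b) and (d).

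All auxiliary choices can be made rational. Each triangle adds three vertices and each quadrilateral adds four. ∎

## 3. The layout

Call a line through two base points a *connecting line*. Its *foot* is its intersection with the $x$-axis.

**Lemma 6.** Let disjoint *blocks* of consecutive indices in $\{1,\dots,k\}$ be given. There are rational points $c_i=(x_i,y_i)$ such that:

- $0<x_1<\dots<x_k$ and $y_1>\dots>y_k>0$;
- three of the points are collinear exactly when they belong to one block;
- distinct connecting lines have distinct feet.

**Proof.** Choose the points in order, each in the open region to the right of and below its predecessor and above the $x$-axis. Call a line *forbidden* if it joins an earlier point to another earlier point or to an earlier foot.

If the new point is the third or a later point of a block, choose it on that block's line and off all other forbidden lines. This is possible because the block's line meets the region in an open segment. Otherwise choose it off all forbidden lines.

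No unwanted collinearity arises, and no new connecting line passes through an old foot. Two distinct new connecting lines meet only at the new point, so their feet differ. ∎

Connecting lines have negative slope. Take a rational $M$ so large that each of them meets the floor and the left wall of $R$ at sites. Unless stated otherwise, we use the standard frame on the floor.

Suppose $i$ and $j$ are not in a common block. The affine functions $c_i(\tau)$ and $c_j(\tau)$ have different slopes. They agree at the foot of $c_ic_j$, and no other $c_m$ takes their common value there. Hence:

> (A) The pair $(i,j)$ is adjacent throughout an open interval ending at the foot, and $(j,i)$ is adjacent throughout such an interval on the other side. The same holds where $c_ic_j$ meets the left wall.

Line tests with offset $0$ at $(0,y_i)$ and $(M,y_i)$ can require the ordinate of $g_i$ to be at least $y_i$ and at most $y_i$, respectively. A guard with these two tests is a *slider*, and any other guard is *free*. We write a slider as
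$$g_i=(x_i+y_iu_i,\ y_i)$$
and call $u_i$ its *value*. In the floor frame, $\delta_i(\tau)=u_i$ for every $\tau$.

Line tests on the floor therefore provide two kinds of conditions.

> (B) At a site that is not a foot, we can require $u_i\ge a$, or $u_i\le a$, for any one slider.
>
> (C) At the foot of a connecting line whose base points all belong to sliders, we can require that one of these sliders has value $\ge a$. Alternatively, we can require that one has value $\le a$.

The sites that define sliders are distinct, and we use (C) at most once per line. All other sites will be chosen from open intervals. So we can always keep the sites distinct and rational.

## 4. Proof of Theorem 3

Let $K$ be the barycentric subdivision of a triangulation of $S$, with vertex set $W$. A subset of $W$ is a face of $K$ exactly when its elements are pairwise joined by edges.

For each $v\in W$ take two sliders, with values $\varepsilon a_v$ and $\varepsilon b_v$. The $b$-sliders form the only block. Using (B) and (C), impose:

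1. $0\le a_v\le1$ and $0\le b_v\le1$ for every $v$;
2. $a_v\ge1$ or $b_v\ge1$, for every $v$;
3. $a_u\le0$ or $a_v\le0$, whenever $u\ne v$ and $uv$ is not an edge;
4. $b_v\le0$ for some $v$.

The disjunctions use distinct connecting lines. (If $|W|=1$, condition 4 uses (B).) All tests are line tests with offsets $0$ or $\pm\varepsilon$. Apply Lemma 5. Then choose a rational $\varepsilon\in(0,a_0]$ so small that each $N_i$ contains all slider positions with values in $[0,\varepsilon]$.

Conditions 1 and 2 put $(a_v,b_v)$ on the polygonal path from $(0,1)$ through $(1,1)$ to $(1,0)$. This path is parametrized homeomorphically by
$$t_v=a_v+1-b_v\in[0,2].$$
We have $t_v=0$ exactly when $a_v=0$, and $t_v=2$ exactly when $b_v=0$. So the passing configurations form a copy of
$$\{t\in[0,2]^W:\ \operatorname{supp}t\in K,\ \max_v t_v=2\}.$$
The map $t\mapsto t/\sum_v t_v$ is a homeomorphism from this set onto $|K|$.

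In particular a passing configuration exists. By Lemma 5 the optimum is $2|W|$ in all three guarding problems, and the optimal sets are exactly the passing configurations. The map from passing configurations to guard sets is a continuous bijection from a compact space to a metric space, so it is a homeomorphism. ∎

## 5. Gadgets

A *variable* is a slider that belongs to no block. We identify it with its value.

A *gadget* for a relation among given variables consists of new guards and tests with the following property. Near the base configuration, the tests pass if and only if the relation holds and every new guard stands at a *prescribed position*. That position is a rational function of the given variables, has no pole at $0$, and equals the guard's base point at $0$. Gadgets can be composed. All offsets in this section are $0$.

### Comparisons and probes

Let $X$ be a variable, $g_i$ any other guard, and $\kappa>0$. By (A), one nook test can impose whichever we choose of
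$$\delta_i(\tau)\ge\kappa X,\qquad \delta_i(\tau)\le\kappa X. \tag{2}$$
Here $\tau$ is $t$ or $t+\rho$. It does not depend on $\kappa$, and it can be taken as close as we wish to the foot of the line joining the two base points. If $g_i$ is a slider, two comparisons give $u_i=X$, and we call $g_i$ a *copy* of $X$.

To *probe* a free guard $g$, with associated function $\delta$, introduce three new variables. The lines joining their base points to that of $g$ have distinct feet. Name the variables $X_1,X_2,X_3$ in the order of these feet. By (2) we can compare $X_r$ with $\delta(\tau_r)$, where $\tau_1<\tau_2<\tau_3$. Write $\tau_2=\theta\tau_1+(1-\theta)\tau_3$ with $0<\theta<1$. Since $\delta$ is affine,
$$\delta(\tau_2)=\theta\,\delta(\tau_1)+(1-\theta)\,\delta(\tau_3). \tag{3}$$

The function $\delta$ determines $g$: if $g(\tau)=A-B\tau$, then $g=(A/B,1/B)$. So prescribing the coefficients of $\delta$ as linear forms in the given variables prescribes a position of the required kind.

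### Linear relations

Consider $Z=aX+bY$, first with $a,b>0$. Probe a new free guard, make $X_1,X_2,X_3$ copies of $X,Z,Y$, and use comparisons with these copies to impose
$$\theta\,\delta(\tau_1)\ge aX,\qquad \delta(\tau_2)\le Z,\qquad (1-\theta)\,\delta(\tau_3)\ge bY.$$
By (3), $aX+bY\le Z$. A second free guard, with its own probes and all three inequalities reversed, gives $aX+bY\ge Z$.

Then all six inequalities are equalities, and they determine both functions $\delta$ linearly in $X$ and $Y$. Conversely, if $Z=aX+bY$, these two functions pass the tests.

For arbitrary real $a,b$, choose $H>\max(|a|,|b|)$ and impose, with new variables $W,W'$,
$$W=HX+HY,\qquad W'=(a+H)X+(b+H)Y,\qquad W'=Z+W.$$
Only the gains of this gadget depend on $a$ and $b$. We may therefore choose the coefficients after fixing the layout, the sites and $\rho$.

### Products

Put $\nu(X)=X/(1-X)$. Take two new variables with indices $i,j$, and set $w_m=y_mu_m/x_m$ for $m\in\{i,j\}$. On the left wall use the frame that exchanges the two coordinates. In that frame,
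$$\delta_m(\tau)=\frac{y_m-\tau}{x_m+y_mu_m}-\frac{y_m-\tau}{x_m}
=\frac{\tau-y_m}{x_m}\cdot\frac{w_m}{1+w_m}.$$
The line $c_ic_j$ meets the left wall above both base points, so the first factor is positive near that intersection. By (A), two nook tests with suitable gains impose
$$\frac{w_j}{1+w_j}=\frac{2w_i}{1+w_i},\qquad\text{that is,}\qquad w_j=2\nu(w_i).$$
Adding the linear relations $w_i=X$ and $w_j=2Z$ gives a gadget for $Z=\nu(X)$. The identities
$$Q:=\frac{\nu(X)+\nu(-X)}2=\frac{X^2}{1-X^2},\qquad X^2=-\nu(-Q),\qquad XY=\frac{(X+Y)^2-(X-Y)^2}4$$
then give a gadget for $Z=XY$ with $O(1)$ guards and tests.

### Clauses

To impose "$X_1\ge0$ or $\dots$ or $X_m\ge0$", copy the variables to a new block of $m$ sliders and use (C). For $m=1$, use (B). This takes $O(m)$ guards and tests.

### Fans

For a finite nonempty set $U\subset\mathbb Z$, define
$$\operatorname{Fan}(U)=\{(X,uX):X\ge0,\ u\in U\}.$$

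**Lemma 7.** The relation $(X,Y)\in\operatorname{Fan}(U)$ has a gadget with $O(1)$ guards, independently of $U$.

**Proof.** Let $u_-=\min U$ and $u_+=\max U$. With linear gadgets and (B), impose
$$X\ge0,\qquad u_-X\le Y\le u_+X. \tag{4}$$
Let $H_U$ be the set of $q\in\frac12\mathbb Z\cap[u_-,u_+-1]$ for which the open interval $(q,q+1)$ misses $U$. These intervals have union $[u_-,u_+]\setminus U$. Indeed, integer values of $q$ cover the non-integers, and $q=u-\frac12$ covers a missing integer $u$. Given (4), the fan relation is therefore equivalent to
$$qX-Y\ge0\quad\text{or}\quad(q+1)X-Y\le0\qquad\text{for all }q\in H_U. \tag{5}$$
This includes the case $X=0$, in which (4) forces $Y=0$.

Take two new free guards $g_i,g_j$. By (A), the pair $(i,j)$ is adjacent throughout an open interval $I$ of the floor, which we may take to contain no other sites. Choose an increasing rational affine map $\psi$ with $\psi([u_-,u_+])\subset I$. Define affine functions $D_i,D_j$ by
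$$D_i(\psi(q))=qX-Y,\qquad D_j(\psi(q)+\rho)=(q+1)X-Y\qquad(q\in\mathbb R).$$
For fixed $\tau$, both $D_i(\tau)$ and $D_j(\tau)$ are linear forms in $X,Y$.

Probe $g_i$. Use linear gadgets to set $X_r=D_i(\tau_r)$ for $r=1,2,3$, and impose
$$\delta_i(\tau_1)\ge X_1,\qquad\delta_i(\tau_2)\le X_2,\qquad\delta_i(\tau_3)\ge X_3.$$
Applying (3) to the affine function $\delta_i-D_i$ shows that these hold exactly when $\delta_i=D_i$. Force $\delta_j=D_j$ in the same way. So far we have used $O(1)$ guards.

Finally, place a pair test for $(i,j)$ at $\psi(q)$ for every $q\in H_U$. These tests say exactly (5), and they use no further guards. ∎

## 6. Programs and the proof of Theorem 2

A *program* has $n$ real inputs, a sequence of *gates*, and a list of *conditions*. Each gate computes a new quantity from earlier ones, as a constant, $aX+bY$, $XY$, or $\max(X,Y)$. Each condition is a clause or a fan relation on these quantities. The program *accepts* the inputs for which all conditions hold.

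The *cost* of a program is $n$, plus the number of gates, plus the total length of the clauses, plus the number of fans. The sizes of the sets $U$ are not counted. Note that $\min(X,Y)=X+Y-\max(X,Y)$ costs $O(1)$.

**Proposition 8.** Suppose a program of cost $L$ accepts a nonempty compact set $S\subset\mathbb R^n$. Then there is a polygon $P$ with $\gamma(P)=O(L)$ such that $V(P)=V_\partial(P)$ is homeomorphic to $S$. Moreover:

1. if there are no fans, $P$ has $O(L)$ vertices;
2. if there are no max gates, there are maps $\Phi$ and $\pi$ as in Theorem 2;
3. if all constants and coefficients are rational, the construction is defined over $\mathbb Q$.

**Proof.** Take one variable for each quantity of the program; it will hold $\varepsilon$ times that quantity. Take a further variable $E$, and impose $E\ge\varepsilon$ and $E\le\varepsilon$ by (B). Translate the gates as follows.

| Gate | Relations imposed on the variables |
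|---|---|
| $Z=c$ | $Z=cE$ |
| $Z=aX+bY$ | $Z=aX+bY$ |
| $Z=XY$ | $W=XY$ and $W=ZE$, with $W$ new |
| $Z=\max(X,Y)$ | $Z-X\ge0$; $Z-Y\ge0$; and $X-Z\ge0$ or $Y-Z\ge0$ |

Clauses and fan relations are invariant under positive scaling, so impose them unchanged. By Section 5, this uses $k=O(L)$ guards. If there are no fans, it uses $O(L)$ tests.

The parameters are chosen in the following order.

1. List the guards and blocks, and apply Lemma 6.
2. Name the probes in the order of their feet, and choose all sites.
3. Choose $\rho$.
4. Choose the coefficients of the linear gadgets and all gains.
5. Obtain $N_i$ and $a_0$ from Lemma 5. Take the $N_i$ small enough for all gadgets to work and for their projections to the $x$-axis to be disjoint.
6. Choose $\varepsilon\in(0,a_0]$.

This order is legitimate because $\varepsilon$ occurs only in two offsets.

Fix an open ball $B\supset S$. For $s\in B$, define a configuration $\Phi(s)$ as follows. Set $E=\varepsilon$, give each program variable $\varepsilon$ times its value on input $s$, and put all remaining guards at their prescribed positions.

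The quantities of the program are continuous and bounded on $B$. Hence $\Phi$ tends uniformly on $B$ to the base configuration as $\varepsilon\to0$. Choose $\varepsilon$ so small that no denominator vanishes on $B$ and $\Phi(B)\subset N_1\times\dots\times N_k$.

If $s\in S$, then $\Phi(s)$ passes all tests. Conversely, take a passing configuration in $N_1\times\dots\times N_k$. It has $E=\varepsilon$. Dividing the program variables by $\varepsilon$ gives a correct, accepting run on some input $s$, so $s\in S$. All other guards stand at their prescribed positions, so the configuration is $\Phi(s)$.

Since $S\neq\emptyset$, Lemma 5 gives $\gamma(P)=k$ and $V(P)=V_\partial(P)=\Phi(S)$.

Each input is recovered from the abscissa $x$ of its slider $g_i$ as $(x-x_i)/(\varepsilon y_i)$. This defines an affine map $\pi$ with $\pi\circ\Phi=\mathrm{id}_B$. Thus $\Phi:S\to V(P)$ is a continuous bijection, and it is a homeomorphism by compactness.

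Without max gates, $\Phi$ is rational. The statements about vertices and rationality follow from Lemma 5, since all our choices can be made rational. ∎

**Proof of Theorem 2.** By the finiteness theorem and distributivity, $S$ is defined by a conjunction of clauses "$f_1\ge0$ or $\dots$ or $f_m\ge0$" with polynomial $f_i$. If a description over $\mathbb Q$ is given, apply distributivity to that description. Compute the polynomials using constants, linear gates and products, and apply Proposition 8. ∎

## 7. Proof of Theorem 1

Let $K$ be the barycentric subdivision of a triangulation of $S$, and put $n=d+1$. Give the barycentre of each $(i-1)$-dimensional simplex the colour $i$. All colours $1,\dots,n$ occur, and the vertices of any face of $K$ have distinct colours.

Label the vertices $v$ by distinct primes $p_v$, and let $p_{\max}$ be the largest label. For $1\le i,m\le n$, define the nonempty sets
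$$U_i=\{p_v: v\text{ has colour }i\},\qquad
F_m=\Big\{\prod_{v\in\sigma}p_v:\ \sigma\in K,\ |\sigma|=m\Big\}.$$

**Encoding the points of $K$.** The program has inputs $\lambda_1,\mu_1,\dots,\lambda_n,\mu_n$. First impose
$$\sum_i\lambda_i=1,\qquad(\lambda_i,\mu_i)\in\operatorname{Fan}(U_i)\quad(1\le i\le n). \tag{6}$$
Whenever $\lambda_i>0$, there is a unique vertex $v_i$ of colour $i$ with $\mu_i=p_{v_i}\lambda_i$. Call $\{v_i:\lambda_i>0\}$ the *support* of the input.

Map the point of $|K|$ with barycentric coordinates $(t_v)$ to
$$\lambda_i=\sum_{v\text{ of colour }i}t_v,\qquad\mu_i=\sum_{v\text{ of colour }i}p_vt_v.$$
Each sum has at most one nonzero term. So this map is a homeomorphism from $|K|$ onto the set of solutions of (6) whose support is a face of $K$. It remains to test that property cheaply.

**Testing the support.** With two sorting networks, compute the decreasing rearrangements $z_1\ge\dots\ge z_n$ of the $\lambda_i$ and $w_1\ge\dots\ge w_n$ of the $\mu_i$. Put $z_{n+1}=0$ and
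$$\Delta_m=\max(0,\ z_m-p_{\max}z_{m+1}).$$
Impose
$$\big(\Delta_m\,z_1\cdots z_m,\ \ \Delta_m\,w_1\cdots w_m\big)\in\operatorname{Fan}(F_m)\qquad(1\le m\le n). \tag{7}$$

*Claim.* A solution of (6) satisfies (7) if and only if its support is a face of $K$.

If $\Delta_m=0$, the $m$-th condition holds trivially. Suppose $\Delta_m>0$. Then $z_m>z_{m+1}\ge0$. So the set $A_m$ of indices of the $m$ largest $\lambda_i$ is well defined, and these $\lambda_i$ are positive. For $i\in A_m$ and $j\notin A_m$,
$$\mu_i\ge\lambda_i\ge z_m>p_{\max}z_{m+1}\ge\mu_j.$$
Thus $A_m$ also indexes the $m$ largest $\mu_i$, and
$$\frac{w_1\cdots w_m}{z_1\cdots z_m}=\prod_{i\in A_m}p_{v_i}.$$
By unique factorization, the $m$-th condition says exactly that $\{v_i:i\in A_m\}$ is a face.

If the support is a face, so are its subsets, and all of (7) holds. Conversely, suppose (7) holds, and let $m\ge1$ be the size of the support. Then $z_m>0=z_{m+1}$, so $\Delta_m>0$. The $m$-th condition now says that the whole support is a face. This proves the claim.

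**Cost.** The sorting networks use $O(n\log(n+1))$ gates. The prefix products and all other computations use $O(n)$ gates. There are $2n$ fans and two clauses of length one. All constants are rational. Proposition 8 gives the upper bound.

**Lower bound.** For $d\ge 1$, let $S$ be the product of $d$ tripods. Suppose $V(P)\cong S$ with $\gamma(P)=k$. Near any one guard set the guards can be labelled continuously, so every point of $V(P)$ has a neighbourhood that embeds in $\mathbb R^{2k}$.

Every neighbourhood of the centre of $S$ contains a copy of $S$, and $S$ does not embed in $\mathbb R^{2d-1}$ [7]. Hence $k\ge d$. The case $d=0$ is trivial. ∎

## 8. Proof of Theorem 4

Suppose a nonempty compact set is defined from weak polynomial inequalities using "and" and "or". Let $L$ bound the total number of inputs, connectives and arithmetic gates in this description. Write each inequality as $f\ge0$, and replace "and" by $\min$ and "or" by $\max$. This gives a program of cost $O(L)$ with one clause and no fans. By Proposition 8, the set is homeomorphic to $V(P)$ for a polygon with $O(L)$ vertices. So it suffices to describe the surfaces with $L=O(\log g)$.

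Fix a triangulated torus or projective plane $F$ in some Euclidean space, with two disjoint closed triangles $D_+$ and $D_-$. Let $F^\circ$ be $F$ with their interiors removed. On $[-1,1]$ put
$$f(s)=(1-s^2)\,T_{g-2}(s),$$
where $T_m$ is the Chebyshev polynomial of degree $m$. Then $f$ has exactly $g$ roots, all simple, including $\pm1$. The recurrences
$$T_{2m}=2T_m^2-1,\qquad T_{2m+1}=2T_mT_{m+1}-s$$
compute $f$ with $O(\log g)$ gates.

Inside $F\times[-1,1]$, consider
$$(F^\circ\times\{f=0\})\ \cup\ (\partial D_+\times\{f\ge0\})\ \cup\ (\partial D_-\times\{f\le0\}).$$
This consists of $g$ copies of $F^\circ$, joined in a path by tubes that alternate between $\partial D_+$ and $\partial D_-$. One hole remains at each of $s=1$ and $s=-1$. Fill each with its triangle.

The result is the connected sum of $g$ copies of $F$. It is defined by a formula of bounded size in linear inequalities and the two inequalities $f\ge0$ and $-f\ge0$. ∎

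## 9. Theorems 1 and 3 cannot be combined

For the Point-Vertex problem, the number of guards cannot be bounded even in dimension one.

**Proposition 9.** If $V_{\rm vert}(P)$ is homeomorphic to the star $K_{1,m}$ with $m\ge3$, then its guard sets have size $k\ge m/2$.

**Proof.** Let $G$ be the guard set at the centre of the star. Label its guards. Near $G$, this identifies $V_{\rm vert}(P)$ with the set of tuples in $P^k$ that see all vertices.

The region seen by a vertex is a finite union of closed convex polygons, possibly degenerate. So this set of tuples is a finite union of products of $k$ such polygons. Since it is one-dimensional, near $G$ it consists of $m$ segments issuing from $G$, along each of which only one guard moves.

If $m>2k$, some guard $g$ moves along three of these segments, in three different directions. Near $g$, the polygon is a disc or a sector of angle less than $2\pi$. Hence two of the three directions span a small nondegenerate triangle $gg'g''\subset P$.

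Every vertex missed by the other $k-1$ guards sees $g$, $g'$ and $g''$. In a simple polygon, a point that sees both ends of a segment contained in the polygon sees the whole segment. So each such vertex sees the whole triangle. Then $g$ can move in a two-dimensional region, a contradiction. ∎

It remains open whether the logarithmic factor in Theorem 1 can be removed.
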